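\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{geometry,amssymb,amsmath,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\DD{\mathbb D}
\def\E{\mathbb E}
\def\I{\mathbf 1}
\def\LL{\mathcal L}
\def\eps{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Limit theorems at every point for quadratic maps]{Rare events and enriched limit theorems at every point for quadratic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

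\begin{abstract}
We prove that, for Lebesgue almost every quadratic map without an attracting cycle, the visits to small balls obey a dichotomy at every point of the attractor. They are asymptotically Poisson if the point is not periodic, and compound Poisson, with clusters determined by the multiplier, if it is. The dichotomy is false for general Collet-Eckmann maps: we construct a Misiurewicz map and a non-periodic point at which the extremal index tends to zero along a sequence of radii. Heavy tailed sums are more robust. For every Collet-Eckmann map and every non-periodic pole, they have the same functional limits as sums of independent variables. At every periodic pole of a typical map they converge to a decorated $\alpha$-stable L\'evy process, for all $\alpha\in(0,2)$. The main tool is a description of the invariant measure on an arbitrary small interval as a mixture of images of Lebesgue measure under maps of bounded degree.
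\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For independent and identically distributed (i.i.d.) random variables, the occurrences of an event of small probability form, in the limit, a Poisson process. The extreme value laws follow from this fact. So does the convergence of heavy tailed sums to a stable L\'evy process. Orbits of uniformly expanding maps behave in the same way when the rare event is a visit to a small ball around a point $\zeta$, with one correction: if $\zeta$ is periodic then the visits come in clusters. There is no other source of clustering, so that a \emph{dichotomy} holds at every point (\cite{FFT12,FP12,K12,AFV15}). A version of it for Manneville-Pomeau maps was proved in \cite{FFTV16}.

Clusters also affect the ergodic sums of an observable with a pole at $\zeta$. Stable limits for such sums were obtained by Gou\"ezel \cite{G08} and Tyran-Kami\'nska \cite{T10}. In \cite{FFT}, Freitas, Freitas and Todd introduced the space $F'$, in which each jump of the limit is decorated with the cluster that produced it, and proved enriched functional limit theorems there.

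The problem treated here is whether this picture survives, at every point, in the presence of a recurrent critical point. The test case is the quadratic family. For almost every $\zeta$, exponential laws are due to Collet \cite{C01} and, without growth conditions, to Bruin and Todd \cite{BT09}. For Benedicks-Carleson parameters, the critical point and the critical value were treated in \cite{FF08}. Certain periodic points were treated in \cite{FFT13}, for a positive measure set of parameters. This is the case to which \cite{FFT} applies, with an additional hypothesis on small jumps when $\alpha\ge1$. Demers and Todd considered typical and periodic points under conditions on the approach of the critical orbit \cite{DT21}, and all points when the critical orbit is finite \cite{DT23}. Recent work on singular observables for other systems also concerns typical or slowly recurrent poles (\cite{NST26,AL26}). As far as we know, no result covering all points was available for any quadratic map with a recurrent critical point.

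We show that the dichotomy holds at every point for almost every parameter without an attracting cycle, and that it fails for some Collet-Eckmann parameters. We also determine the behaviour of heavy tailed sums at every point for almost every parameter, with no hypothesis on small jumps.

\subsection{The setting and the critical orbit}
The obstacle is the invariant density. It has a one-sided inverse square root singularity, a \emph{spike}, at each point of the critical orbit, and this orbit is typically dense in the attractor. The invariant measure is therefore not doubling. A subset of an interval may have tiny relative length and still carry most of its mass. Arguments for almost every point discard the centres where this happens, and we cannot do so.

The obstacle is real. Suppose that the critical orbit lands extremely close to a periodic point, with its spike directed towards that point. An interval ending at the periodic point then contains only the tip of this spike, together with several images of the tip. Almost all visits to the interval come in long clusters, however large the period. If this happens at infinitely many scales around a non-periodic point, the dichotomy fails there. We exclude it by a Diophantine condition on the critical orbit, which we prove to hold for almost every parameter.

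\subsection{Pullbacks of bounded degree and short returns}
For a Collet-Eckmann map, the pullbacks of a disc of radius $r$ have bounded degree for a time of order $\log(1/r)$. Observations of this type go back to \cite{GS98,PR98}. The same amount of time is enough for a smooth density to converge to the invariant one, up to any power of $r$. Thus on any interval of length $r$, the invariant measure is a mixture of images of Lebesgue measure under maps of bounded degree, up to a negligible error. Remez's inequality, applied to each term of the mixture, turns estimates of length into estimates of measure. The estimates of length come from the uniform hyperbolicity of the complex periodic orbits. The outcome is a bound on short returns which is uniform over all intervals (Proposition~\ref{prop:short}).

\subsection{Organisation}
Section~\ref{sec:results} contains the definitions and the statements. In Section~\ref{sec:local} we describe the invariant measure at small scales and bound the short returns. The limit theorems are proved in Section~\ref{sec:proofs}. Appendix~\ref{app:typical} shows that the Diophantine condition is typical, and Appendix~\ref{app:example} gives the counterexample.

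\section{Limit theorems at every point for quadratic maps}\label{sec:results}

\subsection{The maps}
Let $f=f_a$ be given by $f(x)=x^2-a$, with $0<a\le2$. This map is affinely conjugate to $x\mapsto1-ax^2$. Set
\[
c_k=f^k(0),\qquad D_k=|Df^{k-1}(c_1)|,\qquad k\ge1 .
\]
We call $\{c_k\}_{k\ge1}$ the critical orbit. The map is \emph{Collet-Eckmann} if $D_k$ grows exponentially. It then has a unique absolutely continuous invariant probability $\mu$, with density $h$. The support $K$ of $\mu$ is a union of $q\ge1$ intervals $K_i$, which are permuted cyclically. All processes below are defined on $(K,\mu)$. We write $|A|$ for Lebesgue measure, $B(z,r)$ for open real intervals and $\DD(z,r)$ for open complex discs.

\begin{definition}
A Collet-Eckmann map is \emph{Diophantine} if for each $\eps>0$ there is $c>0$ such that
\begin{equation}\label{eq:dioph}
|c_i-c_j|\ge ce^{-\eps j}\qquad\text{for all }1\le i<j .
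\end{equation}
A point $\zeta\in K$ is \emph{tame} if for each $\eps>0$ there is $c>0$ such that $|c_k-\zeta|\ge ce^{-\eps k}$ for all $k\ge1$.
\end{definition}

The points which are not tame lie in the critical orbit or in a set $\limsup_kB(c_k,e^{-\eps k})$, so they form a set of Hausdorff dimension zero. If $f$ is Diophantine then every periodic point $\zeta\in K$ is tame, since $|c_{k+p}-c_k|\le(4^p+1)|c_k-\zeta|$ when $f^p(\zeta)=\zeta$.

\begin{theorem}\label{thm:typical}
For Lebesgue almost every $a\in(0,2]$, the map $f_a$ either has an attracting cycle or is Diophantine.
\end{theorem}

\subsection{Rare events and point processes}
Given $\zeta\in K$, let $\mathfrak m(x)=\mu(B(\zeta,|x-\zeta|))$. This variable is uniformly distributed on $[0,1]$. The times and the sizes of the close approaches to $\zeta$ are recorded by
\[
N_n=\sum_{k\ge0}\delta_{(k/n,\;n\,\mathfrak m(f^kx))}.
\]
If $\zeta$ has least period $p$, put $\Lambda=Df^p(\zeta)$ and $\theta=1-1/|\Lambda|$. If $\zeta$ is not periodic, put $\theta=1$.

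\begin{theorem}\label{thm:dichotomy}
Let $f$ be Diophantine and let $\zeta$ be any point of $K$. Let $\sum_i\delta_{(T_i,U_i)}$ be a Poisson process on $[0,\infty)^2$ with intensity $\theta\Leb$.
\begin{enumerate}
\item[(a)] If $\zeta$ is not periodic then $N_n$ converges weakly to $\sum_i\delta_{(T_i,U_i)}$.
\item[(b)] If $\zeta$ is periodic then $N_n$ converges weakly to $\sum_i\sum_{j\ge0}\delta_{(T_i,|\Lambda|^jU_i)}$.
\end{enumerate}
\end{theorem}

Let $\tau_I(x)=\min\{k\ge1:f^k(x)\in I\}$. The theorem implies that $\mu(\tau_I>t/\mu(I))\to e^{-\theta t}$ as $I=B(\zeta,r)$ shrinks to $\zeta$. Equivalently, the extreme value law holds with extremal index $\theta$. The next result is uniform in the interval, in the spirit of the estimates of \cite{HSV99}. Let $p(I)$ be the least $j\ge1$ with $f^j(I)\cap I\ne\emptyset$.

\begin{theorem}\label{thm:uniform}
If $f$ is Diophantine then there are $C,\kappa>0$ such that, for every interval $I\subset K$,
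\[
\sup_{t>0}\big|\mu\big(\tau_I>t/\mu(I)\big)-e^{-t}\big|\le C\big(e^{-\kappa p(I)}+|I|^\kappa\big).
\]
\end{theorem}

The Diophantine condition cannot be omitted, even when the critical point is not recurrent.

\begin{theorem}\label{thm:example}
There are parameters $a$ arbitrarily close to $2$ such that $f_a$ is Collet-Eckmann, $\inf_k|c_k|>0$, and the following holds. For some non-periodic $\zeta\in K$ and some $r_n\to0$, the intervals $I_n=B(\zeta,r_n)$ satisfy
\[
\lim_{n\to\infty}\mu\big(\tau_{I_n}\le t/\mu(I_n)\big)=0\qquad\text{for all }t>0 .
\]
\end{theorem}

\subsection{The functional spaces}
Let $D=D([0,1],\R^d)$, with the Skorohod $J_1$ topology. An element of the space $F'$ of \cite{FFT} consists of a path in $D$, a countable set of times containing its discontinuities, and for each such time a c\`adl\`ag excursion from the left limit of the path to its value. A path in $D$ is regarded as an element of $F'$ whose excursions have a single step.

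Insert an interval at each of these times and run the excursion there with the clock stopped. This unfolds the element into a curve $s\mapsto(t(s),z(s))$. Let $\varrho$ be the infimum of the uniform distance between two unfolded curves over all increasing reparametrisations. This is in essence the metric of \cite{CKM}. The metric of \cite{FFT} is the sum of the corresponding distance for $z$ alone and a Hausdorff distance between completed graphs, so it is bounded by a multiple of $\varrho$. We prove convergence in $F'$ with respect to $\varrho$.

\subsection{Functional limit theorems for heavy tailed sums}
Let $\zeta\in K$ and
\[
\Psi(x)=|x-\zeta|^{-\beta}\,\Phi(x),
\]
where $\Phi:\R\to\R^d$ has bounded variation and non-zero one-sided limits $\Phi_\pm$ at $\zeta$. We assume that $\beta>1/2$, or that $\beta>1/4$ and $\zeta$ is in the critical orbit. In either case $\Psi\notin L^2(\mu)$. Given $\rho_n\to0$, set
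\begin{equation}\label{eq:Sn}
S_n(t)=\rho_n^\beta\sum_{k=0}^{\lfloor nt\rfloor-1}\big(\Psi\circ f^k-b_n\big),\qquad b_n=\int_{|x-\zeta|>\rho_n}\Psi\,d\mu .
\end{equation}
Let $\tilde S_n$ be defined in the same way, with the orbit replaced by i.i.d.\ points of law $\mu$. Since the tail of $\Psi$ need not be regularly varying, we use the normalisation
\begin{equation}\label{eq:rho}
n\int u_{\rho_n}^2\,d\mu=1,\qquad\text{where }u_\rho(x)=\min\Big\{1,\frac{\rho}{|x-\zeta|}\Big\}^\beta .
\end{equation}

\begin{theorem}\label{thm:merge}
Let $f$ be any Collet-Eckmann map, let $\zeta$ be any non-periodic point of $K$, and define $\rho_n$ by \eqref{eq:rho}. Then $(S_n)$ and $(\tilde S_n)$ are tight in $D$, and $\E\,\Xi(S_n)-\E\,\Xi(\tilde S_n)\to0$ for every bounded continuous $\Xi:D\to\R$.
\end{theorem}

At a tame point the limit $h_\zeta=\lim_{r\to0}\mu(B(\zeta,r))/2r$ exists in $(0,\infty)$, by Corollary~\ref{cor:tame}. Put $\psi(y)=\Phi_\pm|y|^{-\beta}$ for $\pm y>0$.

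\begin{theorem}\label{thm:stable}
Let $f$ be Diophantine.
\begin{enumerate}
\item[(a)] Let $\zeta$ be tame and not periodic, and put $\alpha=1/\beta$; or let $\zeta$ be in the critical orbit, and put $\alpha=1/(2\beta)$. With $\rho_n$ as in \eqref{eq:rho}, $S_n$ converges weakly in $D$ to an $\alpha$-stable L\'evy process.
\item[(b)] Let $\zeta$ be periodic, $\alpha=1/\beta$ and $\rho_n=1/n$. Let $\sum_i\delta_{(T_i,Y_i)}$ be a Poisson process on $[0,1]\times\R$ with intensity $\theta h_\zeta\Leb$. Then $S_n$ converges weakly in $F'$ to the $\alpha$-stable L\'evy process
\[
V(t)=\lim_{R\to\infty}\Bigg(\sum_{T_i\le t}\sum_{j\ge0}\psi(\Lambda^jY_i)\I_{\{|\Lambda^jY_i|\le R\}}-t\,h_\zeta\int_{1<|y|\le R}\psi(y)\,dy\Bigg),
\]
decorated at each $T_i$ by the step function whose successive values are
\[
V(T_i^-)+\sum_{0\le j<l}\psi(\Lambda^jY_i),\qquad l=0,1,2,\dots
\]
\end{enumerate}
\end{theorem}

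\begin{example}
Let $f$ be Diophantine with $q=1$, let $\zeta=(1-\sqrt{1+4a})/2$ be the orientation reversing fixed point, and let $\Psi(x)=\sgn(x-\zeta)|x-\zeta|^{-\beta}$. The terms in a cluster alternate in sign. The excursion at $T_i$ first moves by $\psi(Y_i)$, while the jump of $V$ is only $\psi(Y_i)/(1+|2\zeta|^{-\beta})$. Every jump is overshot.
\end{example}

\begin{remark}
Theorem~\ref{thm:merge} cannot be replaced by a stable limit theorem. For almost every parameter without an attracting cycle, the critical orbit is dense in $K$ (\cite{AM05b}). For each $l$, the set of $\zeta$ with $\mu(B(\zeta,r))>r^{1/2+1/l}$ for some $r<1/l$ is open and contains the critical orbit. The set with $\mu(B(\zeta,r))<r^{1-1/l}$ for some $r<1/l$ is open and contains the tame points. Hence, for a residual set of $\zeta\in K$, the function $r\mapsto\mu(B(\zeta,r))$ is not regularly varying.
\end{remark}

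\section{The invariant measure at small scales and short returns}\label{sec:local}

In this section $f$ is Collet-Eckmann. The letters $C,c,\kappa$ denote positive constants which may change from line to line. Unless stated otherwise, they do not depend on the centre or the radius of the intervals considered.

\subsection{Known properties}
A \emph{pullback} of a disc by $f^m$ is a component of its preimage in $\mathbb C$. Pullbacks are simply connected. The set $K$ lies in the Julia set. Let $\LL$ be the transfer operator of $f$ with respect to Lebesgue measure on $\R$. We use the following facts, for suitable $\lambda>1$ and $r_0\in(0,1/2)$.

\begin{enumerate}
\item[(F1)] Each pullback by $f^m$ of $\DD(z,r_0)$, $z\in K$, has diameter at most $C\lambda^{-m}$. Each fixed point of $f^m$ in $\mathbb C$ satisfies $|Df^m|\ge\lambda^m$ (\cite{PRS03}).
\item[(F2)] $h\ge c$ on $K$ and $h\in L^{3/2}$, so that $\mu(A)\le C|A|^{1/3}$. The point $0$ is interior to $K$, and the endpoints of the $K_i$ are in the critical orbit (\cite{K90,NS91}).
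\item[(F3)] For $\varphi$ of bounded variation and $G$ bounded (\cite{KN92}),
\[
\Big|\int_{K_i}\varphi\cdot G\circ f^j\,d\mu-q\int_{K_i}\varphi\,d\mu\int_{K_{i+j}}G\,d\mu\Big|\le C\lambda^{-j}\|\varphi\|_{BV}\|G\|_\infty .
\]
\item[(F4)] There is a Lipschitz probability density $\varphi_0$ on $\R$, supported in $K$, such that $\|\LL^m\varphi_0-h\|_{L^1}\le C\lambda^{-m}$.
\end{enumerate}

To obtain (F4), recall from \cite{BLS03} that some interval $\Delta\subset K$ carries a full branched induced map with bounded distortion and exponential tails. Let $q'$ be the greatest common divisor of the inducing times. By \cite[Theorem~2]{Y99}, $\LL^{q'm}\varphi$ converges exponentially in $L^1$ for each Lipschitz density $\varphi$ supported in $\Delta$. Take $\varphi$ supported where $f^{q'}$ is a diffeomorphism, and let $\varphi_0$ be the average of $\LL^i\varphi$, $0\le i<q'$.

\subsection{Pullbacks of bounded degree}

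\begin{lemma}\label{lem:degree}
There is $\gamma>0$ such that each pullback by $f^m$ of $\DD(z,r)$, with $z\in K$ and $r\le r_0$, has diameter at most $C\lambda^{-m}r^\gamma$. For each $M$ there is $N$ such that, if $r$ is small and $m\le M\log(1/r)$, then $f^m$ has degree at most $N$ on this pullback.
\end{lemma}

\begin{proof}
If $5^ir\le r_0$ then $f^i(\DD(z,r))\subset\DD(f^iz,r_0)$. Applying (F1) to $f^{m+i}$, with the largest such $i$, gives the first claim.

Let $\Omega_0=\DD(z,r),\Omega_1,\dots,\Omega_m$ be successive pullbacks. The degree is $2^l$, where $l$ is the number of $i\ge1$ with $0\in\Omega_i$. If $0\in\Omega_i$ and $0\in\Omega_{i+j}$, then $c_j\in\Omega_i$ and so $|c_j|\le Cr^\gamma$. But $|c_j|=D_{j+1}/2D_j\ge c4^{-j}$. Hence $j\ge c\log(1/r)$, and $l$ is bounded in terms of $M$.
\end{proof}

\begin{lemma}\label{lem:remez}
For each $M$ there are $C,\kappa>0$ with the following property. Let $r$ be small, $z\in K$, $m\le M\log(1/r)$, and let $\Omega$ be a pullback of $\DD(z,r)$ by $f^m$.
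\begin{enumerate}
\item[(a)] $|Df^m|\le Cr/\diam\Omega$ on $\Omega$.
\item[(b)] For every real interval $W\subset\Omega$ and every Borel set $A\subset\R$,
\[
|W\cap f^{-m}A|\le C\Big(\frac{|A|}{|f^mW|}\Big)^\kappa|W| .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\hat\Omega\supset\Omega$ be the pullback of $\DD(z,2r)$, let $x\in\Omega$, and let $\phi:\DD(0,1)\to\hat\Omega$ be the Riemann map with $\phi(0)=x$ and $\phi'(0)>0$. By Lemma~\ref{lem:degree}, $\mathcal B=(f^m\circ\phi-z)/2r$ is a Blaschke product of degree at most some $N=N(M)$. Where $|\mathcal B|<1/2$, one of its factors has modulus less than $2^{-1/N}$. So this set is covered by $N$ hyperbolic discs of bounded radius, and the connected set $\phi^{-1}\Omega\ni0$ lies in $\DD(0,s)$ for some $s=s(N)<1$. By the Koebe theorem, $\phi$ has bounded distortion there, and $\diam\Omega\le C\phi'(0)$. Since $|\mathcal B'(0)|\le1$, (a) follows.

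For (b) take $x\in W$. By symmetry, $W'=\phi^{-1}W$ is a real interval and $\mathcal B$ is real on it. We have $\mathcal B'=P/Q^2$, where $P$ is a polynomial of degree at most $2N$ and $(1-s)^N\le|Q|\le2^N$ on $W'$. Let $S=\sup_{W'}|\mathcal B'|$, so that $S\ge|\mathcal BW'|/|W'|$. By Remez's inequality for $P$, the part of $W'$ where $|\mathcal B'|\le\eps S$ has measure at most $C\eps^{1/2N}|W'|$. On the rest of $W'$, the preimage of a set $A'$ has measure at most $N|A'|/\eps S$. Thus
\[
\frac{|W\cap f^{-m}A|}{|W|}\le C\eps^{1/2N}+\frac{C|A|}{\eps|f^mW|}.
\]
Take $\eps=(|A|/|f^mW|)^{1/2}$.
\end{proof}

By Lemma~\ref{lem:degree}, a pullback can be much larger than the disc itself. The next lemma shows that this does not happen when it comes back to the disc.

\begin{lemma}\label{lem:return}
There is $m_0$ such that the following holds for $m\ge m_0$, $z\in K$ and $R\le r_0$. If $x$ and $f^m(x)$ lie in $\DD(z,R/2)$, then the pullback of $\DD(z,R)$ by $f^m$ containing $x$ has diameter at most $C\lambda^{-m/2}R$.
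\end{lemma}

\begin{proof}
For $s\ge R$, let $\Omega(s)$ be the pullback of $\DD(z,s)$ containing $x$. If $R\ge\lambda^{-m/2}$, the claim follows from (F1). Otherwise let $s$ be the least number of the form $2^iR$, $i\ge0$, with $\diam\Omega(s)\le s/4$. By (F1), $s\le2\lambda^{-m/2}$ if $m_0$ is large. So Lemma~\ref{lem:remez} applies at radius $s$, with $M$ depending only on $\lambda$.

The closure of $\Omega(s)$ lies in $\DD(z,s)$. By Rouch\'e's theorem, $f^m$ has a fixed point in $\Omega(s)$. Its multiplier is at least $\lambda^m$ in modulus, so Lemma~\ref{lem:remez}(a) gives $\diam\Omega(s)\le C\lambda^{-m}s$. If $i>0$ then $\diam\Omega(s)\ge\diam\Omega(s/2)>s/8$, which is impossible for large $m$. Hence $s=R$.
\end{proof}

\subsection{The measure on a small interval}
For small $r$, let $m=m(r)$ be the least integer with $\lambda^{-m}\le r^3$. Let $I$ be $B(z,r)$ or $B(z,2r)$, where $z\in K$, and let $\mathcal W(I)$ be the set of components of $\R\cap f^{-m}I$. If $W\in\mathcal W(I)$, then the endpoints of $W$ are mapped to $\partial I$. Each endpoint of the interval $f^mW$ is either an endpoint of $I$, or a point $c_k\in f^mW$ with $k\le m$.

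\begin{lemma}\label{lem:mixture}
There are numbers $a_W\ge0$ such that, in total variation,
\begin{equation}\label{eq:mixture}
\mu|_I=\sum_{W\in\mathcal W(I)}a_W\,f^m_*(\Leb|_W)+O(r^3).
\end{equation}
Consequently, for $A\subset I$,
\begin{equation}\label{eq:weak}
\mu(A)\le C\mu(I)\sup_{W\in\mathcal W(I)}\Big(\frac{|A\cap f^mW|}{|f^mW|}\Big)^\kappa+Cr^3 .
\end{equation}
In particular, for $A\subset B(z,r)$,
\begin{equation}\label{eq:Ainfty}
\mu(A)\le C(|A|/r)^\kappa\mu(B(z,2r))+Cr^3 .
\end{equation}
\end{lemma}

\begin{proof}
By (F4), $\mu|_I=\sum_Wf^m_*(\varphi_0\Leb|_W)+O(r^3)$. Each $W$ has length $O(r^3)$ by (F1), so we may replace $\varphi_0$ on $W$ by $a_W=\inf_W\varphi_0$. This proves \eqref{eq:mixture}. By (F2), $\sum a_W|W|\le\mu(I)+Cr^3\le C\mu(I)$, and \eqref{eq:weak} follows from Lemma~\ref{lem:remez}(b). For \eqref{eq:Ainfty} take $I=B(z,2r)$, and note that $|f^mW|\ge r$ whenever $f^mW$ meets $B(z,r)$.
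\end{proof}

\begin{corollary}\label{cor:tame}
If $\zeta$ is tame then $h_\zeta$ exists in $(0,\infty)$, and $\mu|_{B(\zeta,r)}=h_\zeta\Leb|_{B(\zeta,r)}+o(r)$ in total variation.
\end{corollary}

\begin{proof}
For small $r$, the disc $\DD(\zeta,r^{1/2})$ contains no $c_k$ with $k\le m(r)$. So each $W\in\mathcal W(I)$, where $I=B(\zeta,r)$, is mapped onto $I$ with distortion $1+O(r^{1/2})$, by the Koebe theorem. Put $h_r=\mu(I)/2r\ge c$. Then \eqref{eq:mixture} gives $\mu|_I=h_r\Leb|_I+O(r^{3/2}h_r)$. In particular $h_{r'}/h_r=1+O(r^{1/2})$ for $r/2\le r'\le r$, so $\log h_r$ converges.
\end{proof}

\subsection{Short returns}

\begin{proposition}\label{prop:short}
For all $z\in K$, $r>0$ and $j\ge1$, the interval $I=B(z,r)$ satisfies
\begin{equation}\label{eq:short}
\mu(I\cap f^{-j}I)\le C(e^{-\kappa j}+r^\kappa)\,\mu(B(z,2r)).
\end{equation}
If $f$ is Diophantine, then $\mu(B(z,2r))$ can be replaced by $\mu(I)$.
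\end{proposition}

\begin{proof}
We may assume that $r$ is small and $j$ is large. If $j>m=m(r)$, then (F2) and (F3) give $\mu(I\cap f^{-j}I)\le q\mu(I)^2+Cr^3\le Cr^{1/3}\mu(I)$. So let $j\le m$, and write $A=I\cap f^{-j}I$.

\textbf{Step 1. The length of $A$.} Put $R=\min\{\lambda^{j/2}r,r^{1/2}\}\ge4r$. Consider the components $W$ of $\R\cap f^{-j}B(z,R)$ which meet $A$. By Lemma~\ref{lem:return} each has length at most $Cr$. They are disjoint and meet $I$, so their total length is at most $Cr$. Each satisfies $|f^jW|\ge R/2$. Since $j\le C\log(1/R)$, Lemma~\ref{lem:remez}(b) gives
\begin{equation}\label{eq:length}
|A|\le C(r/R)^\kappa r\le C(e^{-\kappa j}+r^\kappa)|I| .
\end{equation}
Together with \eqref{eq:Ainfty}, this proves \eqref{eq:short}.

\textbf{Step 2. Diophantine maps.} If $I$ contains no $c_k$ with $k\le m$, then $f^mW=I$ for all $W\in\mathcal W(I)$. The claim follows from \eqref{eq:weak} and \eqref{eq:length}.

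Otherwise, each interval $J=f^mW$ contains some $c_i$ with $i\le m$, whether or not $J=I$. Since $i+j\le C\log(1/r)$, condition \eqref{eq:dioph} shows that $c_{i+j}\notin B(z,r^{1/2})$ for small $r$. Hence no component $W'$ of $J\cap f^{-j}B(z,r^{1/2})$ is the whole of $J$, and each has an endpoint which $f^j$ maps to $\partial B(z,r^{1/2})$. If $W'$ meets $A$, then $|f^jW'|\ge r^{1/2}/2$. Applying Lemma~\ref{lem:remez}(b) to these components and summing, we get $|A\cap J|\le Cr^\kappa|J|$. Now \eqref{eq:weak} gives $\mu(A)\le Cr^\kappa\mu(I)$.
\end{proof}

For the functions $u_\rho$ of \eqref{eq:rho}, the loss of a factor $2$ in the radius in \eqref{eq:short} does no harm. In the next lemma the constants may depend on $\zeta$ and $\beta$. By (F2), $\mu(B(\zeta,r))\ge cr^\delta$, with $\delta=1$ in general and $\delta=1/2$ on the critical orbit. Our assumption on $\beta$ says that $2\beta>\delta$. Norms are taken in $L^2(\mu)$.

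\begin{lemma}\label{lem:schur}
Let $u=u_\rho$ and $\bar u=u+\int u\,d\mu$. Then $\int u\,d\mu\le C\rho^\kappa\|u\|$. For each $M$,
\[
\sum_{1\le j\le M\log(1/\rho)}\int\bar u\cdot\bar u\circ f^j\,d\mu=O(\|u\|^2)\qquad\text{as }\rho\to0 .
\]
If $\zeta$ is not periodic then the sum is $o(\|u\|^2)$.
\end{lemma}

\begin{proof}
Let $s=\rho^\eps$, with $\eps>0$ so small that $2\beta(1-\eps)>\delta$. Write $u=u'+u''$, where $u'=u\I_{B(\zeta,s)}$. Since $\|u\|^2\ge c\rho^\delta$, we have $u''\le(\rho/s)^\beta\le C\rho^\kappa\|u\|$. Also $\int u'\,d\mu\le\mu(B(\zeta,s))^{1/2}\|u\|$. This proves the first claim, and shows that it suffices to bound the sum with $u'$ in place of $\bar u$.

Let $B_k=B(\zeta,2^k\rho)$ and $w_k=4^{-k\beta}\mu(B_k)$, so that $\sum_{k\ge0}w_k\le C\|u\|^2$. We have $u'\le C\sum2^{-k\beta}\I_{B_k}$, summed over $k\ge0$ with $2^k\rho\le2s$. Put $\eps_j=C(e^{-\kappa j}+s^\kappa)$. For $k\le l$, Proposition~\ref{prop:short} bounds both $\mu(B_k\cap f^{-j}B_l)$ and $\mu(B_l\cap f^{-j}B_k)$ by
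\[
\min\{\mu(B_k),\eps_j\mu(B_{l+1})\}\le\eps_j^{1/4}\mu(B_k)^{3/4}\mu(B_{l+1})^{1/4}.
\]
Therefore
\[
\int u'\cdot u'\circ f^j\,d\mu\le C\eps_j^{1/4}\sum_{k\le l}2^{-(l-k)\beta/2}w_k^{3/4}w_{l+1}^{1/4}\le C\eps_j^{1/4}\|u\|^2 .
\]
The sum of $\eps_j^{1/4}$ over $j\le M\log(1/\rho)$ is bounded. The integral vanishes for $j<p(B(\zeta,s))$, and this tends to infinity if $\zeta$ is not periodic.
\end{proof}

\section{Proofs of the limit theorems}\label{sec:proofs}

From now on, constants may depend on $\zeta$ and $\Psi$, except in the proof of Theorem~\ref{thm:uniform}.

\subsection{Consequences of mixing}
We give the proofs for $q=1$, and explain at the end of this subsection why that is enough. The first lemma is the usual decoupling argument, as in \cite{C01,FFT12}.

\begin{lemma}\label{lem:product}
Let $v_0,\dots,v_{n-1}$ be complex functions with $|1-v_k|\le1$ and $|v_k|\le v$. For every $g\ge1$,
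\begin{multline*}
\Big|\int\prod_{k<n}(1-v_k\circ f^k)\,d\mu-\prod_{k<n}\Big(1-\int v_k\,d\mu\Big)\Big|\\
\le n\Big(\sum_{j=1}^g\int v\cdot v\circ f^j\,d\mu+g\Big(\int v\,d\mu\Big)^2+C\lambda^{-g}\max_k\|v_k\|_{BV}\Big).
\end{multline*}
\end{lemma}

\begin{proof}
Let $\Pi_k=\prod_{1\le j<n-k}(1-v_{k+j}\circ f^j)$. By invariance and telescoping, the left side is at most $\sum_k|\operatorname{Cov}(v_k,\Pi_k)|$. Deleting the factors with $j\le g$ changes $\Pi_k$ by at most $\sum_{j\le g}v\circ f^j$. Apply (F3) to what remains.
\end{proof}

We also use the maximal inequality of Dedecker and Rio \cite[Proposition~1]{DR00}. Let $X_1,\dots,X_N$ be centred, square integrable and adapted to an increasing filtration $(\mathcal F_k)$. Let $\Sigma_k$ be the partial sums and $\Sigma^*=\max\{0,\Sigma_1,\dots,\Sigma_N\}$. Then, for $\eps\ge0$,
\begin{equation}\label{eq:DR}
\E(\Sigma^*-\eps)_+^2\le4\,\E\Big(\I_{\{\Sigma^*>\eps\}}\sum_kX_k^2\Big)+8\sum_k\E\big|X_k\,\E(\Sigma_N-\Sigma_k\mid\mathcal F_k)\big| .
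\end{equation}

\begin{lemma}\label{lem:maximal}
Let $\varphi=\rho^\beta\Psi\I_{\{|x-\zeta|>R\rho\}}$ with $R\ge1$, let $X=\varphi-\int\varphi\,d\mu$, and let $\mathcal M_N=\max_{k\le N}|\sum_{i<k}X\circ f^i|$. The following hold with constants independent of $R$.
\begin{enumerate}
\item[(a)] $\E\mathcal M_N^2\le CN\|u_\rho\|^2$ for small $\rho$.
\item[(b)] If $\zeta$ is not periodic and $\rho=\rho_n$ is given by \eqref{eq:rho}, then for all $\eps,\tau>0$,
\[
\limsup_{n\to\infty}\mu(\mathcal M_{\lfloor\tau n\rfloor}>\eps)\le C_\eps\,\tau\big(\tau^{1/2}+R^{-\beta}\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $d=1$. We have $|X|\le C\bar u$, $|X|\le CR^{-\beta}$ and $\|X\|_{BV}\le C$. Apply \eqref{eq:DR} to $X_k=\pm X\circ f^{N-k}$, with $\mathcal F_k$ generated by $f^{N-k}$. The maximum of the partial sums in one direction of time is at most twice that in the other.

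If $P$ is the transfer operator with respect to $\mu$, the last sum in \eqref{eq:DR} is at most $N\sum_{j\ge1}\int|X\,P^jX|\,d\mu$. By duality, the $j$th term is at most $C\int\bar u\cdot\bar u\circ f^j\,d\mu$. By (F3) it is also at most $C\lambda^{-j}$. Use the first bound for $j\le m(\rho)$ and the second for the remaining $j$. By Lemma~\ref{lem:schur}, the sum over $j$ is $O(\|u\|^2)$, and it is $o(\|u\|^2)$ if $\zeta$ is not periodic. Taking $\eps=0$ gives (a).

For (b), let $N=\lfloor\tau n\rfloor$. The last term of \eqref{eq:DR} tends to zero, and $\mu(\Sigma^*>\eps)\le C\tau/\eps^2$ by (a). Splitting the correlations of $X^2$ at $m(\rho)$ in the same way gives
\[
\E\Big(\sum_kX_k^2\Big)^2\le C(\tau^2+\tau R^{-2\beta})+o(1).
\]
By the Cauchy-Schwarz inequality, $\E(\Sigma^*-\eps)_+^2\le C\eps^{-1}\tau(\tau^{1/2}+R^{-\beta})+o(1)$. Markov's inequality gives (b).
\end{proof}

Suppose now that $q>1$. Two of the $K_i$ can meet only at a periodic point of the critical orbit. So in each of our theorems $\zeta$, or $I$, lies in just one of them, say $K_0$. Condition on the interval containing the initial point and discard fewer than $q$ iterates. The visits near $\zeta$ are then those of $f^q:K_0\to K_0$, with the measure $q\mu$. This system satisfies (F3) with $q=1$ and the estimates of Section~\ref{sec:local}. The factors $q$ in time and in measure cancel.

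For the sums, the part of $\Psi$ outside $K_0$ has bounded variation. By \eqref{eq:DR} and (F3), its centred sums have a maximum of order $\sqrt n$. This is negligible, since $n\rho_n^{2\beta}\to0$. On the i.i.d.\ side, if $|v|\le Cu$ then $(1-\int v\,d\mu)^q=1-q\int v\,d\mu+o(1/n)$ by Lemma~\ref{lem:schur}. So the characteristic functions below are asymptotically the same for the two systems.

\subsection{Proofs of Theorems~\ref{thm:dichotomy} and~\ref{thm:uniform}}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Apply Lemma~\ref{lem:product} with $v_k=v=\I_I$, $n=\lfloor t/\mu(I)\rfloor$ and $g=m(|I|)$. By Proposition~\ref{prop:short},
\[
\big|\mu(\tau_I>n)-e^{-t}\big|\le C(1+t)\eps,\qquad\text{where }\eps=e^{-\kappa p(I)}+|I|^\kappa .
\]
This is at most $C\eps^{1/2}$ for $t\le\eps^{-1/2}$. The bound extends to larger $t$ by monotonicity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}(a)]
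Let $\chi\ge0$ be Lipschitz and supported in $[0,T]^2$, and put $v_k=1-\exp(-\chi(k/n,n\,\mathfrak m))$. These functions have uniformly bounded variation. They are supported in the interval $I=B(\zeta,r)$ with $\mu(I)=T/n$, and $r\le C/n$. Apply Lemma~\ref{lem:product} with $v=\I_I$ and $g$ a large multiple of $\log n$. By Proposition~\ref{prop:short}, the error is at most
\[
C\sum_{p(I)\le j\le g}(e^{-\kappa j}+r^\kappa)+o(1).
\]
This tends to zero, because $p(I)\to\infty$. Since $\mathfrak m$ is uniformly distributed, $\prod_k(1-\int v_k\,d\mu)$ converges to $\exp(-\iint(1-e^{-\chi}))$. Thus the Laplace functionals of $N_n$ converge to that of the Poisson process.
\end{proof}

Now let $\zeta$ be periodic, with least period $p$. Fix an interval $B_0$ centred at $\zeta$ on which $f^p$ is an expanding diffeomorphism. Call $k\ge p$ an \emph{entry time} if $f^k(x)\in B_0$ and $f^{k-p}(x)\notin B_0$.

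\begin{lemma}\label{lem:entries}
Let $f$ be Diophantine. The process $\sum\delta_{(k/n,\;n(f^kx-\zeta))}$, summed over the entry times, converges weakly to a Poisson process $\sum_i\delta_{(T_i,Y_i)}$ on $[0,\infty)\times\R$ with intensity $\theta h_\zeta\Leb$.
\end{lemma}

\begin{proof}
Let $\chi\ge0$ be Lipschitz and supported in $[0,T]\times[-R,R]$. Put $I=B(\zeta,R/n)$, $E=f^{-p}I\setminus B_0$ and
\[
v_k=\I_{B_0^c}\cdot\big(1-\exp(-\chi((k+p)/n,\;n(f^p-\zeta)))\big).
\]
Then $|v_k|\le\I_E$, and the $v_k$ have uniformly bounded variation. By invariance, $\mu(E\cap f^{-j}E)\le\mu(I\cap f^{-j}I)$.

For fixed $j$ and large $n$, the set $E\cap f^{-j}E$ is empty. Indeed, if $x$ belongs to it, then $f^p(x)$ and $f^{p+j}(x)$ are both in $I$. This forces $p$ to divide $j$, and then $f^j(x)\in B_0$, which is a contradiction. So the error in Lemma~\ref{lem:product} tends to zero, as in the previous proof.

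Finally, let $A$ be a bounded interval and $A_n=\zeta+A/n$. Since $\zeta$ is tame, Corollary~\ref{cor:tame} gives
\[
n\mu(f^{-p}A_n\setminus B_0)=n\mu(A_n)-n\mu(B_0\cap f^{-p}A_n)\longrightarrow h_\zeta|A|(1-1/|\Lambda|).
\]
This identifies the intensity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}(b)]
Fix $R$ and consider a visit to $I=B(\zeta,R/n)$. Go back in steps of $p$ for as long as the orbit is in $B_0$. Each step brings it closer to $\zeta$. We reach either an entry time at which the orbit is in $I$, or a visit to $I$ before time $p$. The second case has probability tending to zero.

After an entry at time $k$ with $n(f^kx-\zeta)\to y\ne0$, we have $n(f^{k+jp}x-\zeta)\to\Lambda^jy$ for each $j$, and the orbit moves away from $\zeta$ until it leaves $B_0$. So the visits to $I$ form clusters, one for each entry in $I$, with limiting rescaled positions $\Lambda^jY_i\in[-R,R]$. By Corollary~\ref{cor:tame}, $n\,\mathfrak m(\zeta+y/n)\to2h_\zeta|y|$. The points $(T_i,U_i)=(T_i,2h_\zeta|Y_i|)$ form a Poisson process with intensity $\theta\Leb$, and the result follows.
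\end{proof}

\subsection{Proof of Theorem~\ref{thm:merge}}
Write $\rho=\rho_n$ and $u=u_\rho$. By (F2), $c\rho\le\|u\|^2=1/n\le C\rho^\kappa$. So $\log n$ and $\log(1/\rho)$ are comparable.

\textbf{Step 1. Finite dimensional distributions.} Let $s_0,\dots,s_{n-1}$ lie in a fixed bounded subset of $\R^d$. Put $v_k=1-\exp(i\rho^\beta s_k\cdot\Psi)$ outside $B(\zeta,n^{-4})$, and $v_k=0$ inside. The probability of visiting this interval within $n$ steps tends to zero by (F2). We have $|v_k|\le Cu$ and $\|v_k\|_{BV}\le Cn^{4\beta}$.

Apply Lemma~\ref{lem:product} with $g$ a large multiple of $\log n$. By Lemma~\ref{lem:schur}, the error is $o(n\|u\|^2)+o(1)=o(1)$. The centring is deterministic. Hence the difference between the characteristic functions of the finite dimensional distributions of $S_n$ and of $\tilde S_n$ tends to zero.

\textbf{Step 2. Tightness.} Fix $R\ge1$ and let $I=B(\zeta,R\rho)$, so that $\I_I\le R^\beta u$ and $n\mu(I)\le R^{2\beta}$. Decompose $S_n$ into three parts: the centred sums of Lemma~\ref{lem:maximal}, the sums of $\rho^\beta\Psi\I_I$, and a deterministic drift. The drift has speed at most $Cn\mu(I)\le CR^{2\beta}$.

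The first part is bounded in probability, by Lemma~\ref{lem:maximal}(a). Cover $[0,1]$ by about $1/\tau$ intervals of length $\tau$. By Lemma~\ref{lem:maximal}(b), the probability that the first part oscillates by more than $\eps$ on one of them is at most $C_\eps(\tau^{1/2}+R^{-\beta})+o(1)$.

The second part has on average at most $R^{2\beta}$ jumps. Their sizes are bounded in probability, because \eqref{eq:Ainfty} gives $n\mu(B(\zeta,\eta\rho))\le C\eta^\kappa+o(1)$ for $\eta<1$. The probability that a jump occurs within $\tau$ of $0$ or of $1$ is at most $2R^{2\beta}\tau+o(1)$. The probability that two jumps occur within $\tau$ of each other is at most
\[
n\sum_{1\le j\le\tau n}\mu(I\cap f^{-j}I)\le R^{4\beta}\tau+o(1).
\]
Here we used Lemma~\ref{lem:schur} for $j\le m(\rho)$ and (F3) for larger $j$.

Taking first $R$ large and then $\tau$ small, we obtain the tightness criterion \cite[Theorem~13.2]{B99}. The same argument, without the correlation terms, applies to $\tilde S_n$. By Step~1, along any subsequence for which both sequences converge, the two limits coincide. This proves the theorem.\qed

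\subsection{Proof of Theorem~\ref{thm:stable}}
(a) If $\zeta$ is tame, Corollary~\ref{cor:tame} shows that $\Psi$ is regularly varying with index $1/\beta$.

Suppose that $\zeta=c_i$. Each $z\in K$ with $f^i(z)=c_i$ is tame, because $|c_{k+i}-c_i|\le4^i|c_k-z|$. One of these points is $0$. The others are not critical for $f^i$, since the $c_k$ are distinct. By invariance and Corollary~\ref{cor:tame}, one half of $B(c_i,r)$ has measure asymptotic to $2h_0\sqrt{r/D_i}$, and the other half has measure $O(r)$. So $\Psi$ is regularly varying with index $1/(2\beta)$.

In both cases $\rho_n^{-\beta}$ is asymptotic to a multiple of $n^{1/\alpha}$, and $\tilde S_n$ converges to an $\alpha$-stable L\'evy process by Skorohod's theorem \cite{S57}. Now apply Theorem~\ref{thm:merge}.

(b) For $R>1$, let $S_n^R$ be defined by \eqref{eq:Sn} with $\Psi$ replaced by $\Psi\I_{B(\zeta,R/n)}$. Let $V^R$ be the expression inside the limit defining $V$, decorated by the correspondingly truncated clusters.

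\textbf{Step 1.} We show that $S_n^R$ converges to $V^R$ in $F'$. By Corollary~\ref{cor:tame}, the drift of $S_n^R$ converges to that of $V^R$. By the Skorohod representation theorem, we may suppose that the convergence in Lemma~\ref{lem:entries} is almost sure. Apart from the drift, $S_n^R$ moves only in the clusters described in the proof of Theorem~\ref{thm:dichotomy}(b). There are finitely many of these. They last a bounded number of steps, and their times converge to the distinct times $T_i$. Within the $i$th cluster, the successive increments converge to the terms $\psi(\Lambda^jY_i)$ with $|\Lambda^jY_i|\le R$. Matching these increments one by one shows that $\varrho(S_n^R,V^R)\to0$.

\textbf{Step 2.} Apply Lemma~\ref{lem:maximal}(a) with $\rho=R/n$ and with $1$ in place of $R$. Since $\zeta$ is tame and $2\beta>1$, we have $\|u_\rho\|^2\le C\rho$. Therefore
\[
\limsup_{n\to\infty}\E\sup_t|S_n(t)-S_n^R(t)|^2\le CR^{1-2\beta},
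\]
which tends to zero as $R\to\infty$.

\textbf{Step 3.} Let $G_R(y)=\sum_{j\ge0}\psi(\Lambda^jy)\I_{\{|\Lambda^jy|\le R\}}$ and $G=\lim_RG_R$. Then $|G_R|\le C|y|^{-\beta}$, so $G_R\to G$ in $L^2(|y|>1)$. Since $\theta\sum_{j\ge0}|\Lambda|^{-j}=1$,
\[
\int_{1<|y|\le R}\psi\,dy=\theta\int_{|y|>1}G_R\,dy+\theta\int_{|y|\le1}(G_R-G_1)\,dy ,
\]
and the last integral converges as $R\to\infty$. By Doob's inequality for compensated Poisson integrals, $V^R$ converges uniformly in probability to a L\'evy process $V$ with jumps $G(Y_i)$. It is $\alpha$-stable, because $G$ is homogeneous of degree $-1/\alpha$ on each half-line. The terms omitted from any one cluster have total size at most $CR^{-\beta}$. Hence $\varrho(V^R,V)\to0$ in probability.

The three steps and \cite[Theorem~3.2]{B99} complete the proof.\qed

\appendix

\section{Typical parameters are Diophantine}\label{app:typical}

We prove Theorem~\ref{thm:typical}. By \cite{Ly02,AM05}, for almost every $a$ without an attracting cycle, $f_a$ is Collet-Eckmann and $\frac1k\log|c_k|\to0$. Discarding countably many parameters, we may assume that the $c_k$ are distinct. Call these parameters \emph{good}. Differentiating with respect to $a$ gives
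\[
c_k'(a)=-Df^{k-1}(c_1)\sum_{l=0}^{k-1}\frac1{Df^l(c_1)} .
\]
By Levin's theorem \cite{L02}, if the series $\mathcal T=\sum_{l\ge0}1/Df^l(c_1)$ converges absolutely then $\mathcal T\ne0$. The parameter windows used below follow Tsujii \cite{Ts93}.

\textbf{Step 1. Separated indices.} Suppose that a good parameter is not Diophantine. Then, for some $\eta_0\in(0,1)$, there are infinitely many pairs $i<j$ with $|c_i-c_j|\le e^{-\eta_0j}$. If $j-i<\eta_0j/8$, choose a multiple $l$ of $j-i$ in $[\eta_0j/8,\eta_0j/4]$. The triangle inequality gives $|c_{i+l}-c_i|\le4^le^{-\eta_0j}\le e^{-\eta_0j/2}$. So, for some rational $\eta>0$, infinitely many pairs satisfy
\begin{equation}\label{eq:pairs}
j-i\ge\eta j\qquad\text{and}\qquad|c_i-c_j|\le e^{-\eta j}.
\end{equation}

\textbf{Step 2. Parameter windows.} Fix a good $a$ and a small $\eps>0$, and let $j$ be large. Then $|c_k|\ge e^{-\eps j}$ for all $k\le j$. By Lemma~\ref{lem:degree}, the pullbacks of $\DD(c_j,e^{-\eps j/2})$ along $c_{j-1},\dots,c_1$ are exponentially small in $j$. Since the recurrence is subexponential, they do not contain $0$. The Koebe theorem and (F1) then give
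\begin{equation}\label{eq:Dk}
D_k\le e^{\eps j}\lambda^{-(j-k)}D_j,\qquad1\le k\le j .
\end{equation}
Let $\omega=B(a,e^{-3\eps j}/D_j)$. We claim that, for $k\le j$, the ratio of $Df^{k-1}(c_1)$ at any parameter in $\omega$ to its value at $a$ is $1+O(je^{-\eps j})$. Suppose that this holds up to $k$. Then $|c_l'|\le CD_l$ on $\omega$ for $l\le k$. By \eqref{eq:Dk}, $c_l$ varies by at most $Ce^{-2\eps j}$ on $\omega$, which is a relative change of $O(e^{-\eps j})$. Multiplying over $l\le k$ gives the claim for $k+1$.

It follows that $|c_j'|\ge|\mathcal T|D_j/2$ on $\omega$. If $j-i\ge\eta j$ and $\eps<\eta\log\lambda$, then $|c_i'|\le CD_i=o(D_j)$ on $\omega$, by \eqref{eq:Dk}. So $c_j-c_i$ is monotone on $\omega$, with derivative at least $cD_j$ in modulus. Let $A_{ij}$ be the set of parameters with $|c_i-c_j|\le e^{-\eta j}$. For small $\eps$ and large $j$,
\begin{equation}\label{eq:window}
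|A_{ij}\cap\omega|\le Ce^{-(\eta-3\eps)j}|\omega|\le e^{-\eta j/2}|\omega| .
\end{equation}

\textbf{Step 3. Counting.} Let $E_{ij}$ be the set of points of $A_{ij}$ lying in some open interval $\omega\subset(-1,3)$ with $|A_{ij}\cap\omega|\le e^{-\eta j/2}|\omega|$. A compact subset of $E_{ij}$ is covered by finitely many such intervals, with multiplicity at most two. Hence $|E_{ij}|\le8e^{-\eta j/2}$, which is summable over $i<j$. By \eqref{eq:pairs} and \eqref{eq:window}, a good parameter which is not Diophantine lies in infinitely many $E_{ij}$, for some rational $\eta$. The Borel-Cantelli lemma finishes the proof.\qed

\section{A non-periodic point with clustering}\label{app:example}

We prove Theorem~\ref{thm:example}. Let $\sigma_k$ be the sign of $Df^{k-1}(c_1)$, that is, the product of the signs of $c_1,\dots,c_{k-1}$.

\subsection{The density}
Let $f$ be Collet-Eckmann, with $\delta_0=\inf_k|c_k|>0$. Then, almost everywhere,
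\begin{equation}\label{eq:spikes}
h(x)\le C+C\sum_{k\ge1}\frac{\I_{\{\sigma_k(x-c_k)>0\}}}{\sqrt{D_k|x-c_k|}} .
\end{equation}
Bounds of this kind are classical (\cite{M81,R09}). We include a proof because the side on which each spike lies is essential.

Choose $r_1$ such that all pullbacks of discs of radius $3r_1$ centred in $K$ have diameter less than $\delta_0/2$. Then $f^{k-1}$ has a univalent inverse branch on $\DD(c_k,3r_1)$ taking $c_k$ to $c_1$. By the Koebe theorem, for real $y$ in the pullback of $\DD(c_k,2r_1)$ by $f^k$ which contains $0$,
\begin{equation}\label{eq:fold}
\sigma_k\big(f^k(y)-c_k\big)\asymp D_ky^2,\qquad|Df^k(y)|\asymp D_k|y| .
\end{equation}
Let $x\in K$, and consider the terms of $\LL^n\varphi_0(x)$. Those for which the pullback of $\DD(x,r_1)$ is univalent have bounded sum. Indeed, by the Koebe theorem they are bounded by multiples of the lengths of disjoint intervals in a bounded set. The same argument shows that $\LL^l\varphi_0\le C$ on $B(0,\delta_0/2)$ for all $l$. Group the other terms according to the first time $k$ at which the pullback contains $0$. By \eqref{eq:fold}, the $k$th group is bounded by the $k$th term of \eqref{eq:spikes}. Now let $n\to\infty$ and use (F4).

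\subsection{The parameter and the point}
The \emph{itinerary} of $x$ is the sequence of signs of $x,f(x),f^2(x),\dots$ For $a=2$, the points whose itinerary is defined and does not contain $++$ form a hyperbolic Cantor set in $(-2,2)\setminus\{0\}$. It persists as a set $H_a$ for $a\in[2-\eps_0,2]$, if $\eps_0$ is small. There are constants, independent of $a$, with the following properties. Points of $H_a$ whose itineraries share $l$ initial symbols are within $C\lambda_0^{-l}$ of each other, where $\lambda_0>1$. A point with bounded orbit within $c4^{-l}$ of a point of $H_a$ shares $l$ initial symbols with it.

Parameters with a periodic critical point accumulate at $2$. So we can choose $N$ and $a'\in(2-\eps_0,2)$ such that $c_{N-1}(a')=0$, and $c_1,\dots,c_{N-1}$ do not vanish on $(a',2]$. Since $c_N(a')=-a'$ and $c_N(2)=2$, the intermediate value theorem applies. For each sequence $\mathbf z$ without $++$, it gives $a\in(a',2)$ such that $c_N(a)$ is the point of $H_a$ with itinerary $\mathbf z$. This map is Collet-Eckmann with $\inf_k|c_k|>0$. Moreover $D_{j+l}\ge c\lambda_0^lD_j$ for $j\ge N$, and the signs of $c_1,\dots,c_{N-1}$ do not depend on $\mathbf z$.

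We construct $\mathbf z$ and the itinerary $\mathbf x$ of $\zeta\in H_a$ together, as concatenations of the blocks $\mathsf A=(--)$ and $\mathsf B=(-+)$. Suppose that, before stage $n$, finite prefixes $\mathbf z^{(n)}$ and $\mathbf x^{(n)}$ have been chosen.

\begin{enumerate}
\item Let $\mathbf w$ be $\mathbf x^{(n)}\mathsf A^l\mathsf B$ or $\mathbf x^{(n)}\mathsf A^l\mathsf{BB}$, whichever has an even number of minus signs. Take $l$ so large that $\mathbf w$ is not a power of a shorter word. Let $m$ be its length and let $P\in H_a$ have itinerary $\mathbf w^\infty$. Then $\Lambda=Df^m(P)>1$. Put $k=N+|\mathbf z^{(n)}|+4$.
\item Let $\mathbf x^{(n+1)}=\mathbf w^L\mathsf A^{L'}$. Take $L$ so large that $r=|\zeta-P|\le e^{-n^2(k+m)}$, whatever the later choices. We have $r\ge c4^{-m(L+1)}$ once $L'\ge m$. Take $L'$ so large that all points of $H_a$ with this prefix are within $r/2$ of $\zeta$. The side of $P$ on which $\zeta$ lies is now determined by the itineraries.
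\item Extend $\mathbf z^{(n)}$ by $\mathsf{AA}$ or $\mathsf{BA}$, chosen so that $\sigma_k$ is the sign of $P-\zeta$. Then append $\mathbf w^n\mathbf x^{(n+1)}$ to obtain $\mathbf z^{(n+1)}$.
\end{enumerate}

The sequence $\mathbf x$ contains arbitrarily long runs of minus signs and infinitely many plus signs. So $\zeta$ is not periodic.

\subsection{The clusters}
Fix a large $n$ and use the notation of stage $n$. The constants below depend on the parameter $a$ but not on $n$. Let $I=I_n=B(\zeta,r)$, which has $P$ as an endpoint, and let $J=I\setminus f^{-m}I$. Because $r\le e^{-n^2(k+m)}$, the maps $f^m,\dots,f^{nm}$ are increasing and almost linear on $I$. In particular $J$ is the part of $I$ furthest from $P$.

By construction, $|c_{k+nm}-\zeta|\le r/2$. The points $c_{k+im}$, $0\le i<n$, are the successive preimages of $c_{k+nm}$ near $P$, so they lie in $I\setminus J$. Also $\sigma_{k+im}=\sigma_k$. Put
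\[
\Gamma=\sqrt{r/D_{k+nm}}\asymp\sqrt{|c_k-P|/D_k}.
\]

We first integrate \eqref{eq:spikes} over $J$. The spikes at $c_{k+im}$, $0\le i<n$, lie between $J$ and $P$ and are directed towards $P$, so they contribute nothing. The spikes with index $j\ge k+nm$ contribute at most $C\sum_j\sqrt{r/D_j}\le C\Gamma$.

For every other $j$, the itinerary of $c_j$ differs from $\mathbf w^\infty$ within $k+m$ symbols. For $j>k$, this holds because $\mathbf w$ is not a power. For $j<k$, agreement would force $m$ to divide $k-j$, so that $c_{k-1}$ would have the sign of the last symbol of $\mathbf w$. But $c_{k-1}<0$ and $\mathbf w$ ends in $+$. These points $c_j$ are therefore at distance at least $c4^{-k-m}$ from $I$. Together with the constant term, they contribute at most $C^{k+nm}r\le\Gamma$. Thus
\[
\mu(J)\le C\Gamma .
\]

Next, let $G$ be the interval around $0$ which $f^k$ folds onto the segment from $c_k$ to $P$, with $P$ excluded. By \eqref{eq:fold} and (F2), $\mu(G)\ge c\Gamma$. We have $f^{k+im}G\subset I$ for $0\le i\le n$. For $1\le j\le nm$, the set $f^jG$ is very close to $c_j$, and so is disjoint from $G$. Hence the sets $f^{-im}G$, $0\le i\le n$, are disjoint subsets of $f^{-(k+nm)}I$. By invariance, $\mu(I)\ge cn\Gamma$.

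Finally, suppose that $\tau_I\le T$. The last visit to $I$ up to time $T$ either lies in $J$ or occurs during the last $m$ steps. Therefore $\mu(\tau_I\le T)\le T\mu(J)+m\mu(I)$, and
\[
\mu\big(\tau_I\le t/\mu(I)\big)\le\frac{Ct}n+Cm\,r^{1/3}\longrightarrow0\qquad\text{as }n\to\infty .
\]
Since $\mu(I_n)>0$ for all large $n$, we also have $\zeta\in K$. This proves Theorem~\ref{thm:example}.\qed

\end{document}
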